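\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\E}{{\sf E}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\Var}{{\sf Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}

\title{Sharp thresholds for hereditary properties and maximum induced subgraphs of the binomial random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We prove that every hereditary graph property has a sharp threshold in the number of vertices. For constant $p$, the probability that $G(n,p)$ has the property drops from almost 1 to almost 0 within $O(n/\ln n)$ values of $n$, and this order is optimal. Consequently, for an arbitrary family of graphs, the maximum size of an induced subgraph of $G(n,p)$ from the family is concentrated in a single point for almost all $n$, provided that it is $o(\ln^2n)$. The bound $\ln^2 n$ cannot be improved. For maxima of logarithmic size, we find a necessary and sufficient condition for 2-point concentration for all $n$. We also locate the thresholds. In particular, for every large graph $H$, the first moment method gives the threshold for an induced copy of $H$ up to a factor $1+o(1)$.

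\vspace{1cm}

\section{Introduction}

For a family of graphs $\F$, let $X_{\F}(G)$ be the maximum size (number of vertices) of an induced subgraph of $G$ that belongs to $\F$, or 0 if there is none. Graphs in families are considered up to isomorphism. By classical results on the independence number~\cite{BE,Matula}, if $\F$ consists of the empty graphs and $p\in(0,1)$ is constant, then a.a.s. (with probability tending to 1) $X_{\F}(G(n,p))$ takes one of 2 consecutive values. For most $n$, one value suffices. How much of this is due to the family, and how much is true for every family?\\

Concentration in 2 points has been established for a number of particular families, among them paths and cycles~\cite{DS}, forests~\cite{KZ}, and the two families in the following result from~\cite{KSZ}.

\begin{theorem}[Kamaldinov D., Skorkin A., Zhukovskii M., 2019]
Let $p$ be constant. Then $X_{\F}(G(n,p))$ is a.a.s. concentrated in 2 consecutive points if $\F$ is the family of trees. The same holds for the family of graphs with $k$ vertices and $t(k)$ edges, $k\in\mathbb N$, if $|t(k+1)/t(k)-1|\le R/k$ and $t(k)<\varepsilon k^2$ for large $k$, where $\varepsilon=\varepsilon(p,R)>0$ is small enough.
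\label{th_KSZ}
\end{theorem}

A condition that covers many sparse families at once was recently found in~\cite{AK}.

\begin{theorem}[Akhmejanova M., Kozhevnikov V., 2026]
Let $p$ be constant. Assume that $\F$ contains arbitrarily large graphs, and that every member of large size $k$ has a vertex of degree $o(k)$ whose deletion gives a member of $\F$. Then $X_{\F}(G(n,p))$ is a.a.s. concentrated in 2 consecutive points.
\label{th_AK}
\end{theorem}

Some assumption is needed here. Bohman, Michelen and Mubayi~\cite{BMM} showed that 2-point concentration fails for $K_r$-free graphs, $r\geq4$, although the maximum takes a single value for most $n$. Balogh and Zhukovskii~\cite{BZ} found families with maximum close to $n$ that have no bounded concentration at all. For every nontrivial hereditary family, Bollob\'as and Thomason~\cite{BT00} proved that a.a.s. $X_{\F}(G(n,p))=(c+o(1))\ln n$ with a constant $c=c(\F,p)$.\\

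We treat arbitrary families by fixing the value of the maximum and varying $n$. A graph property is {\it hereditary} if it passes to induced subgraphs. The property $X_{\F}\le k$ is hereditary, whatever $\F$ is. For a hereditary property $\Pp$, set
$$
a_n=\Prob(G(n,p)\in\Pp),\qquad n_c(\Pp)=\min\{n:\,a_n<1/2\},\qquad b=\frac1{\min\{p,1-p\}}.
$$
It is known that $a_n^{1/\binom n2}$ does not increase~\cite{BT95,BT00}. So, for fixed $\delta>0$, all $n$ with $\delta\le a_n\le1-\delta$ are within a constant factor of $n_c$. Our main result shows that the transition is always sharp.

\begin{theorem}
For every $\varepsilon>0$, there exists $n_0$ such that, for every $p\in(0,1)$, every hereditary property $\Pp$ and all $N\ge n\ge n_0$,
\begin{equation}
\frac{1-a_N}{a_N}\ \ge\ \left(\frac Nn\right)^{(2-\varepsilon)\log_b n}\,\frac{1-a_n}{a_n}
\label{odds}
\end{equation}
(where $1/0=\infty$). In particular, for constant $p$ and $\delta\in(0,1/2)$, as $n_c=n_c(\Pp)\to\infty$, the number of $n$ with $\delta\le a_n\le 1-\delta$ is at most
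$$
(1+o(1))\ln\left(\frac{1-\delta}{\delta}\right)\frac{n_c}{\log_b n_c}.
$$
For every constant $p$, both the constant 2 in~(\ref{odds}) and the order $n_c/\ln n_c$ are best possible.
\label{th_main}
\end{theorem}

Note that $n_0$ does not depend on the property. The proof is in Section~\ref{hereditary}. It rests on an inequality for Boolean functions. For a function $f$ of $G=G(n,p)$ and a vertex $v$, let $\E_vf=\E(f\mid G-v)$ and $L_vf=f-\E_vf$. The {\it total vertex influence} of $f$ is $I(f)=\sum_v\E(L_vf)^2$.

\begin{theorem}
For every $\varepsilon>0$, there exists $n_0$ such that, for all $n\ge n_0$, all $p\in(0,1)$ and every isomorphism-invariant $\{0,1\}$-valued function $f$ of $G(n,p)$,
$$
I(f)\ge(2-\varepsilon)\log_b n\cdot\Var f.
$$
\label{th_influence}
\end{theorem}

Theorems~\ref{th_main} and~\ref{th_influence} are vertex counterparts of the theorem of Friedgut and Kalai~\cite{FK} on sharp thresholds in $p$ for monotone graph properties. That theorem and the underlying inequality for edge influences were improved in~\cite{BK,KKLMS}, and the optimal order was reached in~\cite{OAI}. These inequalities do not imply Theorem~\ref{th_influence}, since the total edge influence may exceed $I(f)$ by a factor of order $n$. As in~\cite{BK,KKLMS,OAI}, we combine symmetry with random partitions; random blocks of vertices appear in~\cite{OAI}. We also adapt an argument of Bourgain~\cite[Appendix]{Friedgut}, and use a fourth moment bound in the spirit of global hypercontractivity~\cite{KLLM}. The proof is in Section~\ref{influences}.\\

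Let us return to concentration. Call a non-negative integer-valued graph parameter $X$ {\it monotone} if $X(H)\le X(G)$ for every induced subgraph $H$ of $G$. Every $X_{\F}$ is monotone. Write $X_n=X(G(n,p))$, and let $m(n)$ be the least integer $m$ with $\Prob(X_n\le m)\ge1/2$. For real $x$, set $m(x)=m(\lfloor x\rfloor)$.

\begin{theorem}
Let $p$ be constant, and let $X$ be a monotone parameter.
\begin{enumerate}
\item For every $\eta>0$, there exists $C$ such that, for all large $n$,
$$
\Prob\bigl(m(n-Cn/\ln n)\le X_n\le m(n+Cn/\ln n)\bigr)\ge1-\eta.
$$
\item If $m(n)=o(\ln^2n)$, then, for every $\eta>0$, the set of $n$ with $\Prob(X_n=m(n))<1-\eta$ has logarithmic density 0. If $m(2n)-m(n)=o(\ln n)$, then this set has natural density 0.
\item Let $X=X_{\F}$, $m(n)=O(\ln n)$ and $r\in\mathbb N$. Then $X_n$ is a.a.s. concentrated in $r$ consecutive points if and only if, for every $C>0$ and all large enough $n$,
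$$
m(n+Cn/\ln n)-m(n)\le r-1.
$$
\end{enumerate}
\label{th_conc}
\end{theorem}

The scale $\ln^2n$ is exactly where such a general statement stops being true.

\begin{theorem}
For every constant $p$, there is a family $\F$ such that $X=X_{\F}$ has $m(n)=O(\ln^2n)$ and, for every $r\in\mathbb N$,
$$
\limsup_{n\to\infty}\ \max_{z\in\mathbb Z}\ \Prob(z\le X_n<z+r)<1.
$$
\label{th_example}
\end{theorem}

Both theorems are proven in Section~\ref{arbitrary}.\\

{\it Remark 1}. If $\Prob(G(k,p)\in\F)\le e^{-\Omega(k^2)}$, then $m(n)=O(\ln n)$ by the union bound. So parts 2 and 3 of Theorem~\ref{th_conc} apply, for instance, to graphs with $t(k)$ edges for every sequence $t$, smooth or not, such that $t(k)/\binom k2$ stays away from $p$. By the asymptotics from~\cite{BT00}, for every nontrivial hereditary family the maximum is concentrated in one point along a set of $n$ of natural density 1.\\

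It remains to say where the thresholds are. Let $\mu_n(H)$ be the expected number of induced copies of $H$ in $G(n,p)$, and let $\mu_n(\Cc)=\sum_{H\in\Cc}\mu_n(H)$. The graph without vertices has $\mu_n=1$. Let $\F_k$ be a non-empty family of $k$-vertex graphs. A family $\Cc$ {\it covers} $\F_k$ if every member of $\F_k$ has an induced subgraph in $\Cc$. By analogy with~\cite{KK}, define
$$
n_E(\F_k)=\max\{n:\ \mu_n(\Cc)\le1/2\text{ for some cover $\Cc$ of $\F_k$}\}.
$$
Let $n_c(\F_k)$ be the least $n$ such that $G(n,p)$ contains an induced member of $\F_k$ with probability more than $1/2$. By Markov's inequality, $n_E(\F_k)<n_c(\F_k)$.

\begin{theorem}
Let $p$ be constant and $k\to\infty$.
\begin{enumerate}
\item If $k=O(\ln n_E(\F_k))$, then $n_c(\F_k)=O(n_E(\F_k))$.
\item If $\ln|\F_k|=o(k^2)$, then $n_c(\F_k)=(1+o(1))n_E(\F_k)$.
\end{enumerate}
\label{th_location}
\end{theorem}

Thus the logarithmic factor of the Park--Pham theorem~\cite{PP} on thresholds in $p$ has no analogue here. Together with Theorem~\ref{th_main}, part 2 says that an arbitrary large graph $H$ appears as an induced subgraph as soon as $n$ exceeds, by a factor $1+o(1)$, the last point at which some induced subgraph of $H$ has expected count at most $1/2$. For random $H$, precise thresholds were found in~\cite{CD,SWZ}. Finally, we get 2-point concentration for all $n$ from first moments alone.

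\begin{theorem}
Let $p$ be constant, and let $\F_k$ be the set of $k$-vertex members of $\F$. Assume that $\F_k\neq\varnothing$ for large $k$, that $\ln|\F_k|=o(k^2)$, and that $\liminf n_E(\F_{k+1})/n_E(\F_k)>\lambda^2$ for some $\lambda>1$. Let $k(n)$ be the largest $k$ with $\lambda n_E(\F_k)\le n$. Then a.a.s. $X_{\F}(G(n,p))\in\{k(n),k(n)+1\}$.

The assumptions hold for every $\lambda\in(1,(1-p)^{-1/4})$ if $\F$ contains arbitrarily large graphs and, for some $d(k)=o(k)$, every member of large size $k$ becomes a member of $\F$ after deleting a vertex of degree at most $d(k)$ and changing at most $d(k)/\ln k$ adjacencies.
\label{th_two}
\end{theorem}

The last two theorems are proven in Section~\ref{expectation}.\\

{\it Remark 2}. Theorem~\ref{th_AK} is the case of Theorem~\ref{th_two} in which no adjacencies are changed. Cycles and planar triangulations are examples that need the changes.

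\section{Vertex influences}
\label{influences}

Here we prove Theorem~\ref{th_influence}. Let $G=G(n,p)$ have vertex set $[n]$, and let $\|F\|_\rho=(\E|F|^\rho)^{1/\rho}$. Fix $\varepsilon\in(0,1)$ and set
$$
k=(2-\varepsilon)\log_bn\le2\log_2n,\qquad I=I(f).
$$
We assume that $n$ is large in terms of $\varepsilon$. No constant in this section depends on $p$ or $f$.

\subsection{Decomposition and square functions}

The operator $\E_v$ averages over the pairs that contain $v$. Hence the operators $\E_v$ are commuting orthogonal projections. For a real function $F$ of $G$ and $U\subseteq[n]$, let
$$
F_U=\prod_{v\in U}L_v\prod_{v\notin U}\E_v\,F.
$$
Then $F=\sum_UF_U$ is an orthogonal decomposition, $F_U$ depends only on $G[U]$, and
$$
F_\varnothing=\E F,\qquad L_vF=\sum_{U\ni v}F_U,\qquad \E(F\mid G[A])=\sum_{U\subseteq A}F_U.
$$
Set $W_j=\sum_{|U|=j}\|f_U\|_2^2$. Then
\begin{equation}
\Var f=\sum_{j\ge1}W_j,\qquad I=\sum_{j\geq 1} jW_j\ \geq\ \Var f.
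\label{parseval}
\end{equation}
We will show that $W_j$ is negligible compared to $I$ for all $1\le j\le k$.

Consider a partition $[n]=B_1\sqcup\ldots\sqcup B_t$, $t\geq1$, in which empty blocks are allowed. A {\it transversal} is a set $T=\{v_1,\ldots,v_t\}$ with $v_i\in B_i$. Let $D_TF$ be the sum of $F_U$ over all $U\supseteq T$ such that $\max(U\cap B_i)=v_i$ for every $i$. A set $U$ that meets all blocks contributes to exactly one $D_T$, and other sets contribute to none. Set
$$
S(F)=\Bigl(\sum_T(D_TF)^2\Bigr)^{1/2}.
$$

We use two classical inequalities. By Burkholder's inequality~\cite{Burk}, if $d_0,d_1,\ldots$ is a finite sequence of martingale differences, $c_i\in[-1,1]$ are constants and $\rho\in\{4/3,4\}$, then $\|\sum c_id_i\|_\rho\le3\|\sum d_i\|_\rho$. By Bonami's inequality~\cite{Bonami}, a polynomial $P$ of degree at most $t$ in independent uniform signs satisfies $\|P\|_4\le3^{t/2}\|P\|_2$. Since $\|P\|_2^2\le\|P\|_{4/3}\|P\|_4$, it also satisfies $\|P\|_2\le3^{t/2}\|P\|_{4/3}$.

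\begin{claim}
For every real function $F$,
$$
\|S(F)\|_\rho\le6^t\|F\|_\rho\quad\text{for }\rho\in\{4/3,4\},\qquad \Bigl\|\sum_TD_TF\Bigr\|_4\le6^t\|S(F)\|_4.
$$
\label{cl_square}
\end{claim}

{\it Proof.} For $v\in B_i$, let $A_v=[n]\setminus\{u\in B_i:u>v\}$ and
$$
D_vF=\E(F\mid G[A_v])-\E(F\mid G[A_v\setminus\{v\}]).
$$
This operator keeps exactly those components $F_U$ for which $v$ is the maximum of $U\cap B_i$. So $D_T=\prod_{v\in T}D_v$. The functions $D_vF$, $v\in B_i$, are the increments of the martingale that starts from $\E(F\mid G-B_i)$ and exposes the vertices of $B_i$ in increasing order. Hence, for any signs $\xi=(\xi_v)_{v\in[n]}$, the operator $\sum_{v\in B_i}\xi_vD_v$ has norm at most 3 on $L^{4/3}$ and on $L^4$. The product of these $t$ operators is
$$
R_\xi=\sum_T\Bigl(\prod_{v\in T}\xi_v\Bigr)D_T.
$$
It has norm at most $3^t$ on both spaces, and $R_\xi^2=\sum_TD_T$.

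Let the signs be independent and uniform. For fixed $G$, the value $R_\xi F(G)$ is a polynomial in $\xi$ of degree at most $t$, with $L^2$-norm $S(F)(G)$. Therefore,
$$
\|S(F)\|_\rho\le3^{t/2}\bigl(\E_\xi\|R_\xi F\|_\rho^\rho\bigr)^{1/\rho}\le3^{3t/2}\|F\|_\rho,
$$
$$
\Bigl\|\sum_TD_TF\Bigr\|_4\le3^t\bigl(\E_\xi\|R_\xi F\|_4^4\bigr)^{1/4}\le3^{3t/2}\|S(F)\|_4.
$$
Finally, $3^{3/2}<6$.$\quad\Box$

\subsection{Small values}

Set $g_T=D_Tf$. The next claim adapts Bourgain's argument from~\cite[Appendix]{Friedgut}. It uses that $f$ is Boolean, but not that $f$ is invariant.

\begin{claim}
For every $x\ge1$,
$$
\sum_T\E\left[g_T^2\,{\bf 1}(|g_T|\le x^{-4t})\right]=O_t(x^{-2}I).
$$
\label{cl_small}
\end{claim}

{\it Proof.} Let $\sigma_v=(\sum_{T\ni v}g_T^2)^{1/2}$. If $v\in T$, then $D_Tf=D_TL_vf$. So $\sigma_v\le S(L_vf)$. Given $G-v$, the value of $f$ is a Bernoulli random variable, and hence $\E|L_vf|^{4/3}\le\E|L_vf|=2\E(L_vf)^2$. Moreover, $S(f)=S(f-\E f)$ and $\E(f-\E f)^4\le\Var f\le I$. By Claim~\ref{cl_square},
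$$
\sum_v\E\sigma_v^{4/3}=O_t(I),\qquad \E S(f)^4=O_t(I).
$$
Call $v$ {\it heavy} if $\sigma_v>x^{-3}$, and let $Y$ be the number of heavy vertices. Then $\E Y\le x^4\sum_v\E\sigma_v^{4/3}=O_t(x^4I)$.

Let us bound $\sum_Tg_T^2{\bf 1}(|g_T|\le x^{-4t})$ for a fixed graph. Transversals with a vertex that is not heavy contribute at most
$$
\sum_v\sigma_v^2{\bf 1}(\sigma_v\le x^{-3})\le x^{-2}\sum_v\sigma_v^{4/3}.
$$
If $Y\le x^8$, the other transversals contribute at most $Y^tx^{-8t}\le x^{-8}Y$. If $Y>x^8$, they contribute at most $S(f)^2$, and
$$
\E\left[S(f)^2{\bf 1}(Y>x^8)\right]\le\bigl(\E S(f)^4\bigr)^{1/2}\bigl(x^{-8}\E Y\bigr)^{1/2}=O_t(x^{-2}I).
$$
The first two contributions also have expectation $O_t(x^{-2}I)$.$\quad\Box$

\subsection{Large values}

The invariance of $f$ and the value of $k$ enter through the following estimate.

\begin{claim}
Let $1\le t\le j\le k$. Let $\mathcal U$ be a collection of $j$-subsets of $[n]$ that all contain a fixed $t$-set, and let $h=\sum_{U\in\mathcal U}f_U$. Then
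$$
\E h^4\le17^{4j}\,n^{-\varepsilon t/3}\,\E h^2.
$$
\label{cl_large}
\end{claim}

{\it Proof.} Distribute the vertices among $j$ blocks independently and uniformly at random. A given $j$-set is a transversal with probability $j!/j^j\ge e^{-j}$. For each partition, $\sum_TD_Th$ is the sum of $f_U$ over the transversals $U\in\mathcal U$, and $S(h)^2\le\sum_{U\in\mathcal U}f_U^2$. The average of $\sum_TD_Th$ over the partitions equals $(j!/j^j)h$. By the triangle inequality, Claim~\ref{cl_square} and the bound $6e<17$,
\begin{equation}
\E h^4\le17^{4j}\sum_{U,U'\in\mathcal U}\E f_U^2f_{U'}^2.
\label{fourth}
\end{equation}

Let $U,U'\in\mathcal U$, $J=U\cap U'$ and $i=|J|\ge t$. Every value of $G[J]$ has probability at least $b^{-\binom i2}$, so
$$
\E(f_{U'}^2\mid G[U])=\E(f_{U'}^2\mid G[J])\le b^{\binom i2}\,\E f_{U'}^2.
$$
By invariance, $\E f_{U'}^2=W_j/\binom nj\le1/\binom nj$. The proportion of $j$-sets that contain $J$ is at most $(j/n)^i$, and $U$ has at most $j^i$ subsets of size $i$. Hence the sum in~(\ref{fourth}) is at most
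$$
\sum_{U\in\mathcal U}\E f_U^2\ \sum_{i=t}^j\left(\frac{j^2}{n}\right)^ib^{\binom i2}\le\E h^2\sum_{i\ge t}\left(\frac{k^2b^{k/2}}n\right)^i.
$$
It remains to use that $k^2b^{k/2}/n=k^2n^{-\varepsilon/2}\le\frac12n^{-\varepsilon/3}$.$\quad\Box$

\subsection{Lower bound for the influence}

Let $t_0=\lceil102/\varepsilon\rceil$. Fix an integer $j\in[1,k]$ and set $t=\min\{j,t_0\}$. Then
\begin{equation}
17^{4j}n^{-\varepsilon t/3}\le n^{-\varepsilon/4}.
\label{choice_t}
\end{equation}
Indeed, if $t=t_0$, then $17^{4j}\le17^{8\log_2n}\le n^{33}$ and $\varepsilon t/3\ge34$. Otherwise, $j<t_0$ and $17^{4j}$ is bounded.

A given $j$-set meets all blocks of a uniformly random partition into $t$ blocks with probability at least $t!/t^t\ge e^{-t}$. So we can fix a partition into $t$ blocks for which the functions $h_T=D_T\sum_{|U|=j}f_U$ satisfy
$$
\sum_T\|h_T\|_2^2\ge e^{-t}W_j.
$$
Since $h_T$ is an orthogonal projection of $g_T$, we have $\|h_T\|_2^2=\E g_Th_T$ and $\|h_T\|_2\le\|g_T\|_2$. Claim~\ref{cl_large} and~(\ref{choice_t}) give $\|h_T\|_4\le n^{-\varepsilon/16}\|g_T\|_2^{1/2}$.

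Let $x=n^{\varepsilon/(64t_0)}$, $g_T'=g_T{\bf 1}(|g_T|\le x^{-4t})$ and $g_T''=g_T-g_T'$. As $|g_T''|^{4/3}\le x^{8t/3}g_T^2$, we have $\|g_T''\|_{4/3}\le x^{2t}\|g_T\|_2^{3/2}$. By H\"older's inequality,
$$
\|h_T\|_2^2=\E g_T'h_T+\E g_T''h_T\le\frac12\|g_T'\|_2^2+\frac12\|h_T\|_2^2+x^{2t}n^{-\varepsilon/16}\|g_T\|_2^2.
$$
Here $x^{2t}n^{-\varepsilon/16}\le n^{-\varepsilon/32}$ and $\sum_T\|g_T\|_2^2\le\Var f\le I$. Summing over $T$ and applying Claim~\ref{cl_small}, we obtain
$$
W_j\le e^t\Bigl(\sum_T\|g_T'\|_2^2+2n^{-\varepsilon/32}I\Bigr)=O_\varepsilon\bigl(n^{-\varepsilon/(32t_0)}I\bigr).
$$
By~(\ref{parseval}) and the bound $k\le2\log_2n$,
$$
\Var f\le\sum_{1\le j\le k}W_j+\frac Ik\le\Bigl(1+O_\varepsilon\bigl(k^2n^{-\varepsilon/(32t_0)}\bigr)\Bigr)\frac Ik=(1+o(1))\frac Ik.
$$
This proves Theorem~\ref{th_influence} with $2\varepsilon$ in place of $\varepsilon$.

\section{Hereditary properties}
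\label{hereditary}

Here we prove Theorem~\ref{th_main}.

\subsection{Upper bound for the width}

The sequence $a_n$ does not increase. Inequality~(\ref{odds}) is trivial if $a_n=1$ or $a_N=0$, so assume that $0<a_N\le a_n<1$ and $\varepsilon<1$. Set $\kappa=(2-\varepsilon/2)\log_bn$.

Let $n<\ell\le N$, and let $f$ be the indicator of $G\in\Pp$, where $G=G(\ell,p)$. The indicator $f^v$ of $G-v\in\Pp$ depends only on $G-v$, and $f^v\ge f$. Hence
$$
\E(L_vf)^2\le\E(f-f^v)^2=a_{\ell-1}-a_\ell.
$$
Write $a=a_\ell$ and $y=\kappa/\ell$. Note that $y\le2(\log_2n)/n$. By Theorem~\ref{th_influence}, $a_{\ell-1}\ge a+ya(1-a)$. Therefore,
$$
\frac{1-a_\ell}{a_\ell}\cdot\frac{a_{\ell-1}}{1-a_{\ell-1}}\ge\frac{1+y(1-a)}{1-ya}\ge1+y\ge\left(\frac{\ell}{\ell-1}\right)^{(2-\varepsilon)\log_bn}.
$$
The last inequality holds for $n\geq n_0(\varepsilon)$ because $\ln(1+y)\ge(1-y)(1-\frac1\ell)\kappa\ln\frac\ell{\ell-1}$. Multiplying over $\ell$, we get~(\ref{odds}).

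Now let $p$ and $\delta$ be constant and $n_c\to\infty$. Since $a_{n_c-1}\ge1/2>a_{n_c}$, inequality~(\ref{odds}) and monotonicity show that all $n$ with $\delta\le a_n\le1-\delta$ equal $(1+o(1))n_c$. For the smallest and the largest of them, $n$ and $N$, it gives $(2-o(1))\log_bn_c\cdot\ln(N/n)\le2\ln\frac{1-\delta}\delta$. This is the stated bound on the width.

\subsection{Lower bound for the width}

\begin{claim}
Let $s\le n\le N$, and let $\mathcal H$ be a family of graphs of size at most $s$. If $G(N,p)$ contains an induced member of $\mathcal H$ with probability $u$, then $G(n,p)$ contains one with probability at least $u\left(\frac{n-s}N\right)^s$.
\label{cl_sample}
\end{claim}

{\it Proof.} A uniformly random $n$-subset of the vertices of $G(N,p)$ induces a graph distributed as $G(n,p)$. It contains a given set of at most $s$ vertices with probability at least $((n-s)/N)^s$.$\quad\Box$\\

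Let $p$ be constant. By complementation, we may assume that $p\le1/2$, so $b=1/p$. Let $\Pp$ be the property of being $K_s$-free. For $N=2n$ and $s=\lceil2\log_bN\rceil+1$, we have $0<1-a_N\le\binom Nsp^{\binom s2}\le1/s!$. By Claim~\ref{cl_sample},
$$
\frac{1-a_N}{a_N}\le(1+o(1))\,2^s\,\frac{1-a_n}{a_n}.
$$
Since $s=(2+o(1))\log_bn$, the constant 2 in~(\ref{odds}) is optimal.

The same first moment bound gives $n_c(\Pp)\ge b^{(s-1)/2}$. By Claim~\ref{cl_sample} with $N=n_c$, there is $c=c(\delta)>0$ such that, for large $s$, we have $1/2\le a_n\le1-\delta$ whenever $(1-c/s)n_c\le n<n_c$. So the width is $\Omega(n_c/\ln n_c)$. Theorem~\ref{th_main} is proven.

\section{Maximum induced subgraphs from an arbitrary family}
\label{arbitrary}

From now on, $p$ is constant, and we use~(\ref{odds}) with $\varepsilon=1$.

\subsection{Concentration}

We prove Theorem~\ref{th_conc}. The properties $X\le z$ are hereditary, and so $m(n)$ does not decrease. For a constant $C>0$, let $n^\pm=\lfloor n\pm Cn/\ln n\rfloor$.\\

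{\it Part 1.} The property $X\le m(n^+)$ has probability at least $1/2$ on $n^+$ vertices. The property $X<m(n^-)$ has probability less than $1/2$ on $n^-$ vertices. By~(\ref{odds}),
$$
\Prob(X_n>m(n^+))\le\left(\frac n{n^+}\right)^{\log_bn},\qquad\Prob(X_n<m(n^-))\le\left(\frac{n^-}n\right)^{\log_bn^-}.
$$
Both bounds tend to $e^{-C/\ln b}$, which is less than $\eta/2$ for large $C$.\\

{\it Part 2.} Take $C$ from part 1. Call $n$ {\it bad} if $\Prob(X_n=m(n))<1-\eta$, and call $j\geq2$ a {\it jump} if $m(j)>m(j-1)$. For every large bad $n$, there is a jump $j\in(n^-,n^+]$, and then $|n-j|\le2Cj/\ln j$. So a jump $j$ accounts for $O(j/\ln j)$ bad numbers, whose reciprocals sum to $O(1/\ln j)$. There are at most $m(x)$ jumps up to $x$. If $m(x)=o(\ln^2x)$, then partial summation gives
$$
\sum_{\text{jumps }j\le x}\frac1{\ln j}\le\frac{m(x)}{\ln x}+\int_2^x\frac{m(y)}{y\ln^2y}\,dy=o(\ln x).
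$$
Hence the sum of $1/n$ over the bad $n\le x$ is $o(\ln x)$, as required.

If $m(2n)-m(n)=o(\ln n)$, then there are $o(\ln x)$ jumps in $(x/2,4x]$. So there are $o(x)$ bad numbers in $(x,2x]$, and the bad numbers have natural density 0.\\

{\it Part 3.} Assume that the condition holds. Applying it at $n^-$ with the constant $3C$, we get $m(n^+)-m(n^-)\le r-1$ for every $C$ and all large $n$. By part 1, $\max_z\Prob(z\le X_n<z+r)\to1$.

Conversely, assume that, for some $C$ and infinitely many $n$, the number $N=n^+$ satisfies $m(N)\ge m(n)+r$. Set $s=m(2N)=O(\ln n)$. By part 1, a.a.s. $X_N\le s$. So, with probability at least $1/2-o(1)$, the graph $G(N,p)$ contains an induced member of $\F$ whose size is between $m(N)$ and $s$. By Claim~\ref{cl_sample}, along these $n$,
$$
\Prob(X_n\ge m(n)+r)\ge\left(\frac12-o(1)\right)\left(\frac{n-s}N\right)^s=\Omega(1).
$$
Also, $\Prob(X_n\le m(n))\ge1/2$. Any $r$ consecutive integers miss one of these two ranges, so $X_n$ is not concentrated in $r$ consecutive points.

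\subsection{Non-concentration}

We prove Theorem~\ref{th_example}. Let $n_i=\lfloor e^{\sqrt i}\rfloor$ and $s_i=\lceil A\sqrt i\rceil$, where the constant $A$ is so large that $n_i^{s_i}\max\{p,1-p\}^{\binom{s_i}2}\to0$. Then every single graph of size $s_i$ is an induced subgraph of $G(n_i,p)$ with probability $o(1)$, uniformly over the graph.

Let $\eta\in(0,1/4)$ be a small constant. For large $i$, collect graphs of size $s_i$ one by one, until the probability that $G(n_i,p)$ contains one of them as an induced subgraph reaches $\eta$. For the resulting family $\mathcal H_i$, this probability lies in $[\eta,2\eta]$. Let $\F$ consist, for all large $i$, of the $i$-vertex graphs that have an induced subgraph in $\mathcal H_i$.

Let $n_{i-1}<n\le n_i$ with $i$ large, and set $c=1/(2\ln b)$. By~(\ref{odds}) and the union bound,
$$
\Prob(X_n\ge i)\le\Prob(X_{n_i}\ge i)\le\sum_{\ell\ge i}4\eta\left(\frac{n_i}{n_\ell}\right)^{\log_bn_i}\le8\eta\sum_{\ell\ge i}e^{-c\sqrt i(\sqrt\ell-\sqrt i)}.
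$$
The last sum is at most $1+\int_0^\infty2(\sqrt i+u)e^{-c\sqrt i\,u}\,du\le1+2/c+2/c^2$. So, for small enough $\eta$, we have $\Prob(X_n<i)\ge1/2$. In particular, $m(n)<i=O(\ln^2n)$.

On the other hand, fix $r$. For large $i$, we have $s_{i+r}\le i+r\le n$. So every induced member of $\mathcal H_{i+r}$ in $G(n,p)$ extends to an induced member of $\F$ of size $i+r$. Since $n/n_{i+r}=1-O_r(1/\sqrt i)$, Claim~\ref{cl_sample} gives
$$
\Prob(X_n\ge i+r)\ge\eta\left(\frac{n-s_{i+r}}{n_{i+r}}\right)^{s_{i+r}}=\Omega_r(1).
$$
Together with $\Prob(X_n<i)\ge1/2$, this proves the theorem.

\section{Expectation thresholds}
\label{expectation}

\subsection{Computing the second moment}

Set $n=n_E(\F_k)+1$. Then $n\ge k$, and
\begin{equation}
\mu_n(\Cc)>1/2\quad\text{for every cover $\Cc$ of $\F_k$}.
\label{no_cover}
\end{equation}
We count induced members of $\F_k$ with weights, as in~\cite{AK}. The weights are chosen to minimise an energy, a device familiar from percolation on trees~\cite{Lyons}.

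Let $\mathrm{ind}(H',H)$ be the number of sets $J\subseteq V(H)$ with $H[J]\cong H'$. For a probability distribution $\nu$ on $\F_k$ and a graph $H'$ of size between $0$ and $k$, set
$$
\varphi(H')=\frac1{\mu_n(H')}\sum_{H\in\F_k}\nu(H)\,\mathrm{ind}(H',H),\qquad Q=\sum_{H'}\mu_n(H')\varphi(H')^2.
$$

\begin{claim}
$G(n,p)$ contains an induced member of $\F_k$ with probability at least $1/Q$.
\label{cl_second}
\end{claim}

{\it Proof.} For a $k$-set $U\subseteq[n]$, let $w_U=\nu(G[U])/\mu_n(G[U])$, where $\nu$ vanishes outside $\F_k$. Let $Z=\sum_Uw_U$, so that $\E Z=1$. For $|J|\le k$, let $Z_J=\sum_{U\supseteq J}w_U$. By symmetry, $\E(Z_J\mid G[J])$ depends only on the isomorphism class of $G[J]$. It equals $\varphi(G[J])$, because
$$
\E\sum_J{\bf 1}(G[J]\cong H')Z_J=\E\sum_Uw_U\,\mathrm{ind}(H',G[U])=\mu_n(H')\varphi(H').
$$
If $U\cap U'=J$, then $w_U$ and $w_{U'}$ are conditionally independent given $G[J]$. Hence
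$$
\E Z^2=\sum_J\ \sum_{U\cap U'=J}\E\bigl[\E(w_U\mid G[J])\,\E(w_{U'}\mid G[J])\bigr]\le\sum_J\E\varphi(G[J])^2=Q.
$$
By the Cauchy--Schwarz inequality, $\Prob(Z>0)\ge1/Q$.$\quad\Box$\\

Apply~(\ref{odds}) to the property of having no induced member of $\F_k$. By Claim~\ref{cl_second}, for large $k$,
\begin{equation}
n_c(\F_k)\le n\,Q^{1/\log_bn}+1.
\label{boost}
\end{equation}

Now let $\nu$ minimise $Q$. The derivative of $Q$ in the direction from $\nu$ to the point mass at $H$ is non-negative. This means that
\begin{equation}
\sum_{J\subseteq V(H)}\varphi(H[J])\ge Q\quad\text{for every }H\in\F_k.
\label{optimal}
\end{equation}
For $\tau>0$, let $\Cc_\tau=\{H':\varphi(H')\ge\tau\}$. By the definition of $Q$,
\begin{equation}
\mu_n(\Cc_\tau)\le Q/\tau^2.
\label{level}
\end{equation}

\subsection{Arbitrary families}

By~(\ref{optimal}), the family $\Cc_\tau$ with $\tau=Q/2^k$ covers $\F_k$. From~(\ref{no_cover}) and~(\ref{level}), we get $Q<2\cdot4^k$. If $k=O(\ln n)$, then $Q^{1/\log_bn}=O(1)$, and~(\ref{boost}) proves part 1 of Theorem~\ref{th_location}.

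\subsection{Small families}

Let $\ln|\F_k|=o(k^2)$, and set $\beta=-\ln\max\{p,1-p\}>0$. Since $\F_k$ covers itself, $1/2<|\F_k|n^ke^{-\beta\binom k2}$, and so $k=O(\ln n)$. By~(\ref{boost}), part 2 of Theorem~\ref{th_location} will follow from the bound $Q\le e^{o(k)}$.

Call $H\in\F_k$ {\it rare} if it has an induced subgraph with $\mu_n\le1/(4|\F_k|)$. Choosing one such subgraph in every rare graph, we get a family $\Cc^*$ with $\mu_n(\Cc^*)\le1/4$. If $H$ is not rare, call $J\subseteq V(H)$ {\it tight} if $\mu_n(H[J])\le4^k$.

\begin{claim}
There is $M=e^{o(k)}$ such that every $H\in\F_k$ that is not rare has at most $M$ tight sets.
\end{claim}

{\it Proof.} For a pair $e$ of vertices of $H$, let $p_e=p$ if $e$ is an edge, and $p_e=1-p$ otherwise. Set $\psi(J)=|J|\ln n+\sum_{e\subseteq J}\ln p_e$. The number of possible copies of $H[J]$ on $[n]$ lies between $\binom n{|J|}\ge(n/k)^{|J|}$ and $n^{|J|}$. Hence
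$$
\ln\mu_n(H[J])\le\psi(J)\le\ln\mu_n(H[J])+k\ln k.
$$
Let $A$ and $B$ be tight sets of the same size. The quantity $\psi(A)+\psi(B)-\psi(A\cup B)-\psi(A\cap B)$ is the sum of $-\ln p_e$ over the pairs between $A\setminus B$ and $B\setminus A$. As $H$ is not rare, this gives
$$
\beta|A\setminus B|^2\le2k\ln(4k)+2\ln(4|\F_k|)=o(k^2).
$$
So $|A\triangle B|\le\Delta$ for some $\Delta=o(k)$ that does not depend on $H$. We may take $M=(k+1)\sum_{i\le\Delta}\binom ki=e^{o(k)}$.$\quad\Box$\\

Assume that $Q\ge2$, and let $H$ be not rare. Since $\varphi(H')\le2^k/\mu_n(H')$, the sets that are not tight contribute at most 1 to the sum in~(\ref{optimal}). So some tight set $J$ has $\varphi(H[J])\ge Q/(2M)$. Therefore $\Cc^*\cup\Cc_{Q/(2M)}$ covers $\F_k$. By~(\ref{no_cover}) and~(\ref{level}), $1/2<1/4+4M^2/Q$. Thus $Q<16M^2=e^{o(k)}$, and Theorem~\ref{th_location} is proven.

\subsection{Concentration in 2 points}

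We prove Theorem~\ref{th_two}. Write $e_k=n_E(\F_k)$. Let $n\to\infty$ and $k=k(n)$, so that $k\to\infty$. By Theorem~\ref{th_location}, $n\ge(\lambda-o(1))n_c(\F_k)$. By~(\ref{odds}), a.a.s. $G(n,p)$ contains an induced member of $\F_k$.

Since $n<\lambda e_{k+1}$, for every $i\ge1$ we have $e_{k+1+i}\ge\lambda^{2i}e_{k+1}\ge\lambda^in$. The graph $G(e_\ell,p)$ contains an induced member of $\F_\ell$ with probability at most $1/2$. By~(\ref{odds}) again,
$$
\Prob\bigl(X_{\F}(G(n,p))\ge k+2\bigr)\le\sum_{i\ge1}\lambda^{-i\log_bn}\to0.
$$
This proves the first assertion.\\

Now let $\F$ satisfy the deletion condition, and set $q=1/(1-p)$. Applying the condition repeatedly, we see that $\F_k\ne\varnothing$ for large $k$, and that all members of $\F_k$ have at most $z_k$ edges, for some $z_k=o(k^2)$. Hence $\ln|\F_k|=o(k^2)$. It remains to prove that $\liminf e_{k+1}/e_k\ge\sqrt q$.

Let $k\to\infty$ and $n=e_k$. From $1/2<\mu_{n+1}(\F_k)\le|\F_k|(n+1)^kq^{-\binom k2+z_k}$, we get
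\begin{equation}
n\ge q^{k/2}e^{-o(k)}.
\label{n_large}
\end{equation}
Let $\Cc$ be a cover of $\F_k$ with $\mu_n(\Cc)\le1/2$. We may assume that each $H'\in\Cc$ is an induced subgraph of a member of $\F_k$. If $H'$ has size $j$, then $j\geq1$ and $H'$ has at most $\min\{j^2,z_k\}\le j\sqrt{z_k}$ edges. So $1/2\ge\mu_n(H')\ge\bigl(\frac nk\,q^{-j/2}p^{\sqrt{z_k}}\bigr)^j$, and therefore
\begin{equation}
q^{-j}\le n^{-2}e^{o(k)}.
\label{j_large}
\end{equation}

Set $d=d(k+1)$. Let $\Cc'$ consist of all graphs obtained from a member of $\Cc$ by changing at most $d/\ln(k+1)$ adjacencies and adding a vertex of degree at most $d$. By the deletion condition, $\Cc'$ covers $\F_{k+1}$. Fix $K\in(1,\sqrt q)$ and let $N=\lfloor Kn\rfloor$. To bound $\mu_N(\Cc')$, consider $H'\in\Cc$ of size $j$.
\begin{itemize}
\item We have $\mu_N(H')\le\left(\frac N{n-k}\right)^k\mu_n(H')\le K^ke^{o(k)}\mu_n(H')$.
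\item There are $e^{o(k)}$ choices of the changed pairs within a $j$-set. Each choice multiplies the probability of a labelled graph by at most $b^{d/\ln(k+1)}=e^{o(k)}$.
\item There are at most $N$ choices of the added vertex. It has at most $d$ neighbours in the $j$-set with probability at most $q^{d-j}\sum_{i\le d}\binom ki=q^{-j}e^{o(k)}$.
\end{itemize}
Multiplying these bounds, summing over $H'$ and using~(\ref{j_large}) and~(\ref{n_large}), we obtain
$$
\mu_N(\Cc')\le K^k\,N\,n^{-2}e^{o(k)}\le\left(\frac K{\sqrt q}\right)^ke^{o(k)}\to0.
$$
Hence $e_{k+1}\ge\lfloor Ke_k\rfloor$ for all large $k$, which completes the proof of Theorem~\ref{th_two}.

\end{document}
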